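# Lee-Yang Zeros and High-Fugacity Expansion for Sliding Hard Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a convergent contour expansion for the lattice gas of $2\times2$ hard squares at large complex fugacity $z$. The model has infinitely many close packings and is not covered by the known high-fugacity expansions. We prove that the pressure is analytic for large $z$ in any sector avoiding the negative axis, and that it has an asymptotic series in $z^{-1/2}$ to all orders. The first terms are those predicted by Bellemans and Nigam and by Ramola and Dhar. We also show that the Lee-Yang zeros extend to infinity along the negative axis, and we compute their density there.

---

Since the work of Yang and Lee [1], the analyticity of the pressure of a lattice gas has been tied to the complex zeros of its partition function. For hard particles near close packing, Gaunt and Fisher [2] proposed an expansion in $1/z$. Jauslin and Lebowitz, and later He and Jauslin [3], proved its convergence for *non-sliding* particles, whose zeros therefore stay bounded; see also [4]. The basic example outside this theory is the gas of $2\times2$ squares on $\mathbb Z^2$, in which whole columns of a close packing can slide. For this model, Bellemans and Nigam [5] found in 1967 the first terms of a formal series in $z^{-1/2}$. Ramola and Dhar [6] added one more term and raised the question of convergence. Hadas and Peled [7] then proved that there are exactly four extremal periodic Gibbs states at large $z>0$, all with columnar order. Their proof rests on reflection positivity and is confined to real $z$. To our knowledge, the analyticity of the pressure, the validity of the series and the location of the large zeros have remained open.

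Here we settle these three problems. The main difficulty is that the columnar phases are selected by a free energy of order $z^{-1/2}$. For complex $z$, taking absolute values loses an amount of the same order. Sliding must therefore be summed exactly in all four phases at once, up to their interfaces. We do this with a signed partition of unity which is insensitive to the tiles being summed over.

Several ingredients come from earlier work. The summation over columns within one phase is that of [5,6]. Our zigzags are the sticks of [7], where the low weight of packings without long sticks was first proved. Block orientations and one-dimensional reference systems were combined with contours, for other models, in [8]. The last step is the complex Pirogov-Sinai theory of [9]. It writes the partition function as a sum over phases, the form used to locate zeros in [10].

***Main Result:*** For even $L$, let $Z_L(z)=\sum z^{\#\text{tiles}}$, the sum running over packings of the $L\times L$ torus of unit cells by $2\times2$ tiles. For $z>0$, let $p(z)=\lim L^{-2}\log Z_L(z)$. For every $\delta>0$ there is a $z_0$ such that $p$ extends analytically to the sector $\{|z|>z_0,\ |\arg z|<\pi-\delta\}$. On each compact subset of the sector there is a $\gamma>0$ with

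$$Z_L(z)=4\,e^{L^2p(z)}\bigl(1+O(e^{-\gamma L})\bigr).\tag{1}$$

In particular, such a set is free of zeros for large $L$. There are real numbers $c_n$ such that, for every $k$ and uniformly in the sector,

$$p(z)=\tfrac14\log z+\sum_{n<k}c_nz^{-n/2}+O(|z|^{-k/2}),\tag{2}$$

with $c_1=c_2=\frac14$ and $c_3=3\log\frac98+\frac{11}{96}$. Finally, for every continuous $\varphi$ with compact support in $\mathbb C\setminus\{0\}$,

$$\lim_{t\to\infty}\limsup_{L\to\infty}\Bigl|\frac{\sqrt t}{L^2}\sum_{Z_L(\zeta)=0}\varphi(\zeta/t)-\frac1{8\pi}\int_0^\infty\frac{\varphi(-x)}{x^{3/2}}\,dx\Bigr|=0,\tag{3}$$

where zeros are counted with multiplicity.

The expansion that we prove convergent is a cluster expansion. We do not decide whether the power series in (2) converges.

***Contour Representation:*** Put $w=z^{-1/4}$, $w^2=2\sinh\theta$ and $r=-e^{-2\theta}$. Constants $C,c>0$ depend only on $\delta$, unless they carry a subscript. We cover the sector by the domains
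$$\mathcal D_\eta=\{|\arg z|<\pi-\delta,\ \eta/4<|w|^2<\eta\},$$
on which $\sigma=\operatorname{Re}\theta\ge c\eta$. We choose first a large integer $s=s(\delta)$, then $\eta$ small, and then $L$ large. Let $K$ be an odd integer in $[\eta^{-3/5},2\eta^{-3/5}]$, and set

$$A=\eta^{-1/10000},\quad \lambda=A^{-7},\quad a=\eta/A,\quad b=\eta^{3/2},$$
$$N=\lceil 1/(A^6\eta K)\rceil,\quad R=\lceil s/\eta\rceil,\quad N'=\lceil 3R/K\rceil .$$

Divide the torus into $K\times K$ *blocks*. One row and one column of blocks, the *seam*, are given a common odd width in $[K,3K)$. If $2K\mid L$, there is no seam. "Adjacent" and "connected" include diagonal contact. Every statement below has a transposed version, with rows and columns exchanged, which we use freely.

The *origin* of a tile is its lower left cell $(x,y)$. The tile *fits* the phase $V_i$ if $x\equiv i$, and the phase $H_j$ if $y\equiv j$ (mod 2). For a block $B$, let $P$ be the set of $i$ such that some row of cells of $B$ is entirely covered by tiles fitting $V_i$. Define $Q$ in the same way from columns and $H_j$. The five functions

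$$\chi_{V_i}=\mathbf 1_{\{1-i\notin P\}},\qquad \chi_{H_j}=\mathbf 1_{\{1-j\notin Q\}},\qquad \chi_*=|P|+|Q|-3\tag{4}$$

add up to one. Inserting this identity for every block gives each block a *label* in $\{V_0,V_1,H_0,H_1,*\}$. For a phase $q$, the function $\chi_q$ does not depend on the tiles fitting $q$.

A *stack* is a maximal vertical run of at least $N$ blocks labeled $V_i$, or such a horizontal run labeled $H_j$. It has two *ends* unless it winds around the torus. The *zone* $q$ is the union of the stacks labeled $q$. Blocks in no zone are *rigid*. A tile is *mobile* if it lies in some zone $q$ and fits $q$, and it is *frozen* otherwise. The product of the factors (4) depends only on the set $F$ of frozen tiles. We call $F$ *admissible* if this product is nonzero.

A *domino* is a set $\{x,x+1\}\times\{y\}$ with $x\equiv i$ contained in zone $V_i$, or the transposed object in zone $H_j$. Given $F$, a *brick* is a domino that meets no frozen tile. A *hole* is a cell in no brick and no frozen tile, and $h$ denotes the number of holes. Frozen tiles, bricks and holes partition the torus into *pieces*. A *string* is a maximal vertical pile of $V$-bricks, or a maximal horizontal one of $H$-bricks.

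After extracting $z^{L^2/4}$, each uncovered cell has weight $w$. The mobile tiles form independent monomer-dimer systems on the strings, with monomer weight $w^2$ and transfer eigenvalues $e^\theta$ and $-e^{-\theta}$. A string of $t$ bricks thus contributes

$$e^{\theta t}\,(\alpha-\alpha r^{t+1}),\qquad \alpha=1/(1-r).\tag{5}$$

A closed string contributes $e^{\theta L}(1+r^L)$. We call the string *quiet* or *excited* according as the first or second term in parentheses is chosen. A *picture* $\omega$ consists of labels, an admissible $F$ and these choices. Then

$$\Xi_L:=z^{-L^2/4}e^{-\theta L^2/2}Z_L=\sum_\omega\rho(\omega).\tag{6}$$

Here $\rho$ is the product of the factors (4), of $w^h$, of $e^{-\theta/2}$ for each cell not in a brick, and of the chosen terms.

A block labeled $V_i$ is *calm* if the array of 3 columns and $2N'+1$ rows of blocks centered at it has constant label, and similarly for $H_j$. All other blocks are *marked*. The *support* of $\omega$ is the union of the marked blocks, frozen tiles, holes and excited strings. Its connected components, with the data they carry, are the *contours*. We write $|\Gamma|$ for the number of cells of a contour $\Gamma$.

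Cells outside the support lie in quiet strings, and adjacent ones have the same label. Each component of the complement of a contour of diameter less than $L/4$ can therefore be filled with the quiet strings of one phase. This gives a picture with a single contour, whose weight we call $\rho(\Gamma)$.

As usual [9], pictures correspond to families of mutually non-adjacent contours with matching labels, and their weights factorize. Indeed, each rule involves only one contour:

- A marked block is joined, through marked blocks of its array, to a label responsible for its being marked.
- In a calm block, (4) only forbids a connected run of frozen tiles.
- The factor $\alpha$ of a quiet string can be assigned to the contour at its lower or left end.

We next sum over the excitations. Let $M$ be the number of marked blocks and $X$ the union of the excited strings. Let $S$ consist of the cells not in bricks, together with the bricks within distance $1/\eta$ of an end of their string. Put $G=\eta(|S|+|X|)$. Since $|\cosh\theta|\ge1-C\eta^2$,

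$$|\alpha|\bigl(1+|r|^{t+1}e^{\sigma t}\bigr)=\frac{e^{-\sigma t/2}\cosh(\sigma+\sigma t/2)}{|\cosh\theta|}\le e^{-c\min(\eta t,1)}$$

for all $t\ge1$. The closed strings give a factor of at most 2 in total. Hence there is a $c_0=c_0(\delta)>0$ such that, for fixed labels and $F$,

$$\sum_X|\rho(\omega)|\,e^{c_0G}\le 2\cdot3^M\eta^{h/2}.\tag{7}$$

***Counting Frozen Tiles:*** Fix the labels, and let $E$ be the number of stack ends. Let $Y$ be a set of cells containing the marked blocks. We claim that

$$\sum_F(A\eta^{1/2})^h\le C\exp\bigl(C\eta A^{-2}|Y|+C\lambda KE\bigr),\tag{8}$$

where $F$ runs over the admissible sets whose tiles and holes lie in $Y$.

Call a block *heavy* if it contains at least $K/2$ holes. A marked block is *loose* if it lies immediately beyond an end of a stack, or if it is heavy or adjacent to a heavy block. The *frame* is the set of cells within distance 3 of the boundary of a marked block. A *regular pair* is a connected component of the set of holes which has two cells and avoids the frame and the loose blocks. Let $m$ be the number of holes not in regular pairs. The proof of (8) has five steps.

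*Step 1: zigzags.* Consider two cells facing each other across a horizontal lattice line. Suppose that a piece of width 2 ends, going right, at the first cell, and that the second cell is not in the same piece as its left neighbor. The second cell is then a hole, or part of an $H$-brick, or the start of a piece of width 2. In the last case the situation repeats one step to the right, with the two rows exchanged. We call the resulting chain, or its mirror image, a *zigzag*.

Let $j$ be the parity of the row above the line. A zigzag can stop only at a hole or at an $H_j$-brick, since an $H_{1-j}$-brick would straddle the line.

*If a zigzag crosses a block $B$ containing both of its rows, then $B$ is heavy or labeled $H_j$.* Indeed, the two rows are covered by pieces of opposite parities, which excludes the labels $V_0$ and $V_1$. If $B$ is not heavy, it has a column without holes. If its label is $H_{1-j}$ or $*$, every such column is covered by frozen tiles fitting $H_j$, because no piece straddles the line. So $\chi_{H_{1-j}}=0$. For the label $*$ we get $|P|=2$ and $|Q|=1$, so $\chi_*=0$.

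*Step 2: caps.* A *cap* is a frozen tile whose origin is also the lower left cell of a domino. Caps occur only at top ends of $V$-stacks and at right ends of $H$-stacks.

Record which dominoes in the top row of a $V_i$-stack carry a cap. Each change in this binary sequence starts a vertical zigzag in the next block $B$, which is not labeled $V_i$. By Step 1, either $B$ is heavy or these zigzags stop at distinct holes of $B$. In both cases there are at most three changes per hole of $B$.

Since $B$ is loose and serves at most two ends, there are at most $6m$ changes in total. Each end also has one initial bit and at most two dominoes sticking out sideways. For given $m$, the number of possible sets of caps is thus at most

$$8^E\sum_{k\le6m}\binom{2KE}{k}\le e^{C\lambda KE}\lambda^{-6m}.\tag{9}$$

*Step 3: regular pairs.* Two regular pairs are *linked* if they contain holes differing by at most 1 in one coordinate and by at most $4NK$ in the other. We show that the number $d$ of regular pairs linked to no other satisfies

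$$d\le36m.\tag{10}$$

Suppose first that the pair has a hole in a calm $V_i$-block. The other cell of its domino is covered by a tile not fitting $V_i$. Follow the run of such tiles along the row. By admissibility it cannot cross the next block, so it ends, within distance $6K+1$, at a hole outside the pair.

Now let the pair lie in a marked block $B_0$. After transposing, we may assume that its holes are in different rows. One of them has a vertical neighbor covered by a piece of width 2. In an $H$-zone, take the other cell of its domino; otherwise take the cell below the lower hole. This piece starts a horizontal zigzag, with some parity $j$, and by construction $B_0$ is not in zone $H_j$.

Let $B_1,B_2,\dots$ be the next blocks in the direction of the zigzag. As $B_0$ is not loose, $B_1$ is neither heavy nor in zone $H_j$. Hence the initial run $B_1,\dots,B_k$ of blocks labeled $H_j$ is rigid, and $0\le k<N$. There are no $H_j$-bricks in $B_0,\dots,B_{k+1}$. So the zigzag either stops in these blocks at a hole outside the pair, or crosses $B_{k+1}$. In the latter case $B_{k+1}$ is heavy, and so $k\ge1$. Its label then differs from that of $B_k$, so it is marked, and therefore loose.

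An unlinked pair thus leads either to one of the $m$ holes or across a heavy loose block. A hole terminates at most 8 zigzags and 4 runs. A block is crossed by at most $12K$ of these zigzags, one for each line and direction. For a heavy block this is at most 24 per hole. This proves (10).

*Step 4: reconstruction.* Call a hole *lone* if it lies outside the frame and is adjacent to no other hole. All other holes are *listed*. Fix the loose blocks, the listed holes and the number $\ell$ of lone holes. This determines $h$, $m$ and $d$.

Choose a row and a column of the torus, each containing at most $|Y|/L$ cells of $Y$. Specify the pieces meeting them, in at most $C^{|Y|/L}$ ways, and specify the caps. Cut the torus along these two lines, and reveal the other pieces in order of increasing $x+y$ of their lower left cell.

A cell of the current antidiagonal is *open* if no known piece covers it. An open cell is either a lone hole or the lower left cell of its *default* piece. The default is a brick if a domino starts at that cell, and a frozen tile otherwise. We ask whether an open cell is a hole in two cases:

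- (I) Its default overlaps a known piece or the default of another open cell.
- (II) Case (I) fails, the cell lies in a zone and outside the frame, and it is adjacent to a known frozen tile or to an open cell whose default is a tile.

Every lone hole $x$ is asked about. In a rigid block, the cells above and to the right of $x$ are covered by tiles. These cannot have origins $x+(0,1)$ and $x+(1,0)$, as they would overlap. So some tile has origin $x\pm(1,-1)$, and (I) holds.

In a $V$-zone, the other cell of the domino of $x$ is covered by a frozen tile, whose origin is one of

$$x+(1,-1),\qquad x+(-2,-1),\qquad x+(-2,0),\qquad x+(1,0).$$

In the first case (I) holds. In the second and third, the tile is already known. In the fourth, the cell above $x$ is neither a hole nor in a brick, so it is covered by a tile with origin $x+(-1,1)$. Thus (I) or (II) always holds, and the answers determine $F$.

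The sweep may start from any of the four corners, with caps defined accordingly. Reflections permute the four cases above transitively. So for some corner, at most $3\ell/4$ lone holes fall under (II).

Every overlap in (I) involves a lone hole, so there are at most $3\ell$ questions of type (I). A cell in (II) is adjacent to a zone cell which is a hole or is covered by a non-fitting tile. There are at most $3Kh$ such cells, since a row of a $V$-zone block that meets a non-fitting tile must contain a hole. The answers of type (II) can therefore be chosen in at most

$$\sum_{k\le3\ell/4}\binom{24Kh}{k}\le e^{24h}K^{3\ell/4}$$

ways. With (9), the number of sets $F$ is at most

$$4\,C^{h+|Y|/L}\,e^{C\lambda KE}\,\lambda^{-6m}K^{3\ell/4}.\tag{11}$$

*Step 5: summation.* The set of loose blocks has at most $2^M$ possible values, and its size $J$ is at most $E+18h/K$. By this and (10), we may multiply (11) by
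$$e^{\lambda K(E-J)+h}\lambda^{d-36m}\ge1 .$$
A hole in a regular pair now has weight $u=CA\eta^{1/2}$, and any other hole has weight $v=u\lambda^{-42}\le\eta^{0.47}$. Each unlinked regular pair has an extra factor $\lambda$.

The sum over $\ell$ is bounded because $vK^{3/4}\le1/2$. To sum over the listed holes, split them into linked families of regular pairs and the remaining connected components, and drop all exclusions between these. The result is at most the exponential of

$$C\bigl(vKM+v^2K^2J+v^3|Y|+u^2\lambda|Y|+u^4NK|Y|\bigr).$$

The first two terms come from components of size at most two meeting the frame, and from pairs meeting loose blocks. The third comes from larger components, and the fourth from unlinked pairs. The last comes from linked families, whose sum converges since $u^2NK\le CA^{-4}$.

The second term is at most $\lambda KJ$ and cancels. Since $K^2M\le|Y|$, all the others are at most $C\eta A^{-2}|Y|$, as are $M$ and $|Y|/L$. This proves (8).

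***Peierls Estimate:*** Fix a grid of *vertical slabs*, with widths in $[s,2s]$ and heights in $[R,2R]$, and a transposed grid of horizontal slabs. For each support cell in a calm $V$-block, select the vertical slab containing it, and do likewise for $H$. Let $n$ be the number of selected slabs. We show that, for any cells $x_1,\dots,x_k$ with $k\ge1$,

$$\sum_\omega|\rho(\omega)|\,e^{3a|\operatorname{supp}\omega|}A^{h/2}\le C^k\exp(-3n-\eta^{-1/6}M).\tag{12}$$

The sum is over pictures with given $n$ and $M$ in which every contour contains some $x_i$. We need three geometric inequalities:

$$\lambda KE\le CG/A,\qquad \eta K^2M\le CsG+C\eta Kh,\qquad sn\le C(G+sh).\tag{13}$$

At each end of a stack of $t$ blocks, $S$ contains at least $cK\min(tK,1/\eta)$ cells. As $t\ge N$, this gives the first inequality. It also shows that at most $Cs|S|/K^2$ blocks are rigid or lie within $N'$ blocks of an end of their stack.

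If a marked block neither is nor touches one of these, its $3\times3$ neighborhood contains two parallel stacks of opposite parity side by side. In two such blocks, labeled $V_0$ and $V_1$, admissibility forces a hole in every common row. One of them is therefore heavy, and the second inequality follows.

For the third, take a support cell in a calm $V$-block. If it lies in an excited string, follow the string upward. We find either $R$ excited bricks or a non-fitting tile. From a non-fitting tile, follow the row to the right. We find either a hole or $s$ consecutive frozen cells. In the last case, the $s\times\lfloor1/\eta\rfloor$ rectangle above these cells lies in $S$. All this takes place inside the zone, because the block is calm. Hence, within a bounded number of slabs of each selected slab, there is a hole or there are $s/(2\eta)$ cells of $S\cup X$. This completes the proof of (13).

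Let $Y$ be the union of the marked blocks and the selected slabs. By (13), $\eta|Y|\le C_s(G+h)$. For small $\eta$ we therefore have

$$c_0G+\tfrac h2\log A\ \ge\ csn+\tfrac cs\eta K^2M+(3a+C\eta A^{-2})|Y|+C\lambda KE+M\log3 .$$

By (7) and (8), the pictures with given labels and slabs then contribute to (12) at most

$$C\exp(-csn-c\eta K^2M/s).\tag{14}$$

It remains to count labels and slabs. The support meets at most $C(n+M)$ squares of a fixed grid of mesh comparable to $R$. These are connected to the $x_i$, so they can be chosen in $C^{n+M+k}$ ways. Each square meets at most $1/\eta$ blocks. The marked blocks and their labels can thus be chosen in $C^{n+M+k}\eta^{-M}$ ways. They determine all labels, except for a choice among four when $M=0$.

Every connected family of selected slabs of one orientation reaches some $x_i$, or a calm cell adjacent to a marked block. A side or corner contact of a calm $V$-block with a marked block involves at most two vertical slabs. A top or bottom contact involves at most $3K/s+2$. Behind a contact of the latter kind there is a column of $N'$ marked blocks, because the offending label lies just outside the array of the calm block. So there are at most $4M/N'$ such contacts.

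The number of possible starting slabs is therefore at most $n_0=k+CM+C\eta K^2M/s^2$. Exploring from them gives at most $2^{n_0+8n}$ choices of slabs. For large $s$ and small $\eta$, the bound (14) absorbs all these factors, and (12) follows.

For a single contour, set

$$D(\Gamma)=\tfrac n{10}+\tfrac h2\log A+\eta^{-1/10}\mathbf 1_{\{M\ge1\}} .$$

We now obtain the Peierls condition

$$\sum_{\Gamma\ni x}|\rho(\Gamma)|\,e^{3a|\Gamma|+D(\Gamma)}\le b .\tag{15}$$

By (12), the contours with $M\ge1$ or $n>\log(1/\eta)$ contribute $O(\eta^2)$. Any other contour, say of phase $V_0$, lies in a $W\times W/\eta$ box around $x$, with $W=C_s\log(1/\eta)$. Its frozen tiles are determined by its holes.

Split the rows meeting frozen tiles into maximal *bands* of consecutive rows. A band with $k$ holes has $k\ge4$ and at most $k/2$ rows. The bands through a given row thus have total weight at most

$$\beta=\sum_{k\ge4}k\,(CWA^{1/2}\eta^{1/2})^k\le\eta^{1.99}.$$

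If there is only one band, it contains the row of $x$. By (7), these contours contribute at most $C\eta^{-1/10}\bigl(\beta+\sum_{j\ge2}(\beta W/\eta)^j\bigr)\le b/2$. This proves (15). It also holds in the plane with the regular $K$-grid, since any finite set of contours embeds in a large torus.

***Partition Function:*** Call a contour *small* if its diameter is less than $L/4$. Let $Z_q(\Lambda)$ be the sum over matching families of small contours in $\Lambda$, not adjacent to its complement, with exterior phase $q$. Here $\Lambda$ is the torus, or a union of interior components of a small contour, or a union of components of the complement of large contours. Following [9], $Z_q(\Lambda)$ is the partition function of a gas of non-adjacent contours of exterior phase $q$, with weights

$$\kappa(\Gamma)=\rho(\Gamma)\prod_{q'}\frac{Z_{q'}(\operatorname{Int}_{q'}\Gamma)}{Z_q(\operatorname{Int}_{q'}\Gamma)} .$$

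We prove by induction on the diameter that these are well defined and satisfy $|\kappa(\Gamma)|\le|\rho(\Gamma)|e^{a|\Gamma|}$, both in the plane and on the torus. Assume this up to some diameter, and set all other weights to zero.

We use the following criterion [11]. Suppose that, for every $\Gamma$, the weights $\kappa'$ of the polymers $\Gamma'$ incompatible with $\Gamma$ satisfy $\sum|\kappa'(\Gamma')|e^{a|\Gamma'|}\le a|\Gamma|$. Then the cluster expansion of $\log Z$ converges absolutely, and the clusters containing $\Gamma$ have total absolute weight at most $|\kappa'(\Gamma)|e^{a|\Gamma|}$.

By (15) and $9b\le a$, this applies to $\kappa'=\kappa e^{a|\Gamma|+D}$. The terms $\phi(\mathcal C)$ in the expansion of $\log Z_q$ therefore obey

$$\sum_{\mathcal C\ni x}|\phi(\mathcal C)|\,e^{a|\mathcal C|+D(\mathcal C)}\le b,\tag{16}$$

where $|\mathcal C|$ and $D(\mathcal C)$ are sums over the contours of the cluster. Put $g_q(x)=\sum_{\mathcal C\ni x}\phi(\mathcal C)/|\operatorname{supp}\mathcal C|$.

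Since $K$ is odd, the symmetries of the planar grid act transitively on pairs consisting of a block and a phase. In the plane, the average of $g_q$ over a block is thus a number $f$, the same for all blocks and all $q$.

Call a $V$-cluster *narrow* if it has no marked block and its width is less than $K$, and likewise for $H$. Narrow clusters do not depend on the grid, so their planar contribution to $g_q(x)$ is independent of $x$ and $q$. All other clusters have $D\ge\eta^{-1/10}$.

Put $\tau=\exp(-\eta^{-1/10})$. Up to errors $O(e^{-aL/4})$, (16) gives two estimates on the torus. First, $|g_q(x)-f|\le C\tau$ everywhere. Second, $g_q(x)$ differs from its planar counterpart by at most $C\tau e^{-a\operatorname{dist}(x,\text{seam})}$.

Let $\Omega$ be the small contour, or the union of large contours, that bounds $\Lambda$. Then $\operatorname{diam}\Lambda\le4|\Omega|$. By (16), $\log Z_q(\Lambda)$ differs from $\sum_{x\in\Lambda}g_q(x)$ by at most $Cb|\Omega|$. On replacing $g_q$ by $f$, the incomplete blocks and the seam cost at most $C\tau(K^2+1/a)|\Omega|$. Hence

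$$\bigl|\log Z_q(\Lambda)-f|\Lambda|\bigr|\le Cb|\Omega| .\tag{17}$$

Interiors contain only contours of smaller diameter, and $b\ll a$, so this closes the induction. From now on no weights are set to zero. By (16), $f$ is analytic in $\mathcal D_\eta$ and $|f|\le b$.

For the whole torus, the same estimates give $|\log Z_q-fL^2|\le bL$, and the error is exponentially small in $L$ if there is no seam. The four $Z_q$ are exactly equal, by transposition and by reflection in the middle of the seam.

A picture with $k\ge1$ large contours has $|\Omega|\ge kL/4$. By (17) and (12), the total weight of such pictures, relative to $|Z_q|$, is at most $\sum_{k\ge1}(CL^2e^{-aL/4})^k$. Thus $\Xi_L=4Z_q(1+O(e^{-aL/5}))$. We conclude that $Z_L\ne0$ in $\mathcal D_\eta$ for large $L$, and that

$$p=\tfrac14\log z+\tfrac12\theta+f.\tag{18}$$

The functions (18) for different $\eta$ agree on the real axis, so they define one analytic function in the sector.

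So far (1) is proved when $2K\mid L$. The same proof gives it for $L_1\times L_2$ tori whose sides are multiples of $2K$ near $L$. For $z>0$, the row-to-row transfer matrix is real and symmetric. For even $L_2$, the quantity $Ze^{-pL_1L_2}$ is therefore a sum $\sum_i|\mu_i|^{L_2}$, which is convex in $L_2$.

A convex function within $\epsilon$ of 4 at three equally spaced points is within $3\epsilon$ of 4 between them. Using this in each direction gives (1) for real $z$ and all large even $L$. Finally, $\log(Z_L/4)-L^2p$ is analytic and $O(L)$ in $\mathcal D_\eta$, and exponentially small on a real segment. By the two-constants theorem [12], it is exponentially small on compact subsets. This proves (1).

***Asymptotic Series:*** Consider clusters of phase $V_0$ without marked blocks, having width $W$ and $h$ holes in total. Let $\Phi_{h,W}(\theta)$ be their weight per cell, computed with any $K>W$, so that (4) imposes no constraint. By (16),

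$$f=\sum_h\sum_{W<K}\Phi_{h,W}+O(\tau),\qquad |\Phi_{h,W}|\le e^{-cW}A^{-h/2}\quad(W<K).\tag{19}$$

Since $A$ is a power of $1/\eta$, it suffices to expand the sum over $W$ for each fixed $h$.

The rows of a cluster meeting frozen tiles form at most $h/4$ bands. In the gap between consecutive bands, all rows carry the same $j$ excited bricks, counted with multiplicity, where $1\le j\le hW$. Changing the height $t\ge1$ of a gap affects only a factor $r^{jt}$, which sums to $r^j/(1-r^j)$. With all gaps reduced to one row, there are at most $C_h^W$ clusters, each of weight at most $C_h^W|\theta|^{h/2}$.

Thus $\Phi_{h,W}$ is analytic and bounded by $C_h^W$ for $|\theta|\le c_h/W$. Each gap gives at most a simple pole at 0, so

$$\Phi_{h,W}(\theta)=O(\theta^{h/4+1}).\tag{20}$$

We need bounds that are summable in $W$. On a real interval $[0,c_hW^{-2}]$ we have $K>W$, so (19) gives $|\Phi_{h,W}|\le e^{-cW}$. On the disc $|\theta|\le c_hW^{-2}$, the Taylor polynomial of degree $C_hW$ approximates $\Phi_{h,W}$ within $e^{-cW}$.

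By Bernstein's lemma [12], a polynomial of degree $k$ bounded by 1 on $[0,t]$ is bounded by an absolute constant for $|\theta|\le t/k^2$. Therefore

$$|\Phi_{h,W}(\theta)|\le Ce^{-cW}\quad\text{for complex }|\theta|\le c_hW^{-4}.$$

By Cauchy's estimates, the Taylor coefficient of order $k$ is at most $C_{h,k}W^{4k}e^{-cW}$. The corresponding remainder bound holds on half of this disc. The values of $W$ for which $\theta$ lies outside that half contribute less than any power of $|\theta|$, by (19). Summing over $W$ and substituting $2\sinh\theta=z^{-1/2}$ proves (2).

By (20), only $h=4,6,8$ contribute through third order in $\varepsilon=z^{-1/2}$. A *rod* is a horizontal run of non-fitting tiles with origins in one row. We compute weights per domino, that is, per two cells.

- For $h=4$, a rod blocking $k\ge2$ columns of dominoes has weight $\varepsilon^2(\alpha e^{-2\theta})^k$. The sum is $\frac12\varepsilon^2-\frac34\varepsilon^3+O(\varepsilon^4)$.
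- For $h=6$, two rods are joined with a vertical offset $\pm1$. They give $2\varepsilon^3\sum_{k,k'\ge1}2^{-k-k'-1}=\varepsilon^3$ to leading order.
- For $h=8$, order $\varepsilon^3$ requires a gap, so two rods are joined by excited strings. Let them share $j$ columns, of which $i$ are excited. The sum over the gap is $1/(i\varepsilon)+O(1)$ for even $i$, and $O(1)$ for odd $i$. The overhangs give a factor 3 on each side. To leading order the total is

$$9\varepsilon^3\sum_j4^{-j}\sum_{i=2,4,\dots}\binom ji\frac1i=6\varepsilon^3\log\tfrac98 .$$

Dividing by two and adding $\theta/2=\varepsilon/4-\varepsilon^3/96+O(\varepsilon^5)$ gives the stated $c_1,c_2,c_3$. They agree with the formal values in [5,6].

***Density of Zeros:*** Let $t\to\infty$ along any sequence, with $L$ growing sufficiently fast in terms of $t$. The functions

$$z\mapsto\sqrt t\,L^{-2}\log\bigl|Z_L(tz)\,(tz)^{-L^2/4}\bigr|$$

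are subharmonic in $\mathbb C\setminus\{0\}$. By (1) and (2), applied for every $\delta$, they converge off the negative axis to $\frac14\operatorname{Re}z^{-1/2}$. They are locally uniformly bounded above, because $|Z_L(z)|\le Z_L(|z|)$.

By compactness of subharmonic functions [13], they converge in $L^1_{\rm loc}$, so their Laplacians converge as measures. Near a point $-x<0$, the limit equals $\frac18x^{-3/2}|\operatorname{Im}z|$ to first order, and elsewhere it is harmonic. Its Laplacian divided by $2\pi$ is thus the measure $x^{-3/2}dx/(8\pi)$ on the negative axis. This proves (3).

To summarize, the four columnar phases of the hard-square gas admit a convergent contour expansion at large complex fugacity away from the negative axis. The pressure there is analytic, and its series in $z^{-1/2}$ is asymptotic to all orders. Unlike those of non-sliding particles, the zeros are unbounded, with the same leading density as for independent sliding columns.
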